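\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{Strata of real differentials on $M$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kontsevich and Zorich found the connected components of the strata of holomorphic differentials on complex curves. In this paper we solve the same problem for real differentials on $M$-curves. The strata are connected with one family of exceptions, whose components are enumerated by planar chord diagrams. On arbitrary dividing curves we classify the differentials whose zeros are real and simple, provided that two of the ovals carry at least four zeros each.
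\end{abstract}
\maketitle

\section{Introduction}
By a {\em real curve} we mean a compact connected Riemann surface $X$ of genus $g\ge2$ with an antiholomorphic involution $\conj$. The components of the fixed locus $\R X$ are called {\em ovals}. The curve is {\em dividing} if $X\setminus\R X$ is disconnected. In this case we choose a {\em half} $S$ of $X$, i.e. the closure of a component of $X\setminus\R X$, and orient $\R X$ as $\partial S$. If $S$ has genus $h$, then there are $g+1-2h$ ovals. The curves with $h=0$ are the {\em $M$-curves}.

A holomorphic differential $\omega\ne0$ is {\em real} if $\conj^*\omega=\bar\omega$. It has a sign at each point of $\partial S$ where it does not vanish. We call an oval without zeros a {\em source} if $\omega$ is positive on it, and a {\em sink} otherwise. Let $r$ and $s$ be the numbers of sources and sinks. The remaining ovals are divided by the zeros into positive and negative {\em arcs}, and the sign changes precisely at the zeros of odd order.

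\begin{defn}
A {\em site} of $\omega$ is either a zero in the interior of $S$ or an oval containing zeros. The {\em weight} of a zero of order $a$ is $a+1$. The weight of an oval is half the sum of the orders of its zeros. A site is {\em heavy} if its weight is at least $2$.
\end{defn}

Let $\beta_1,\dots,\beta_n$ be the weights of the sites. Since $\omega$ has $2g-2$ zeros, we have
\begin{equation}\label{euler}
\sum_{i=1}^n(\beta_i-1)=2h+r+s-2.
\end{equation}
The {\em type} $\tau$ of $(X,S,\omega)$ consists of $h,r,s$, the orders of the zeros in the interior of $S$, and, for each oval with zeros, the cyclic word formed by the orders of its zeros and the signs of its arcs. Neither the zeros nor the ovals are numbered. Any data of this form satisfying \eqref{euler} and the sign rule will be called a type. The {\em stratum} $\HH(\tau)$ is the moduli space of triples of type $\tau$.

The type is constant in a family in which the orders of the zeros are constant. Thus the deformation classification of real differentials amounts to finding the components of $\HH(\tau)$. For complex curves the answer is the following.

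\begin{thm}[\cite{KZ}]
The space of holomorphic differentials with zeros of given orders has at most three connected components. They are distinguished by hyperellipticity and by the parity of the spin structure.
\end{thm}

The meromorphic case was settled in \cite{B1}. For the deformation classification of real curves and of their theta characteristics see \cite{N}.

Divide a circle by $2\beta$ points into intervals numbered cyclically by $\Z/2\beta$. A {\em planar chord diagram} is a way to join these points in pairs by $\beta$ disjoint chords of the disk. The chords cut the disk into $\beta+1$ regions. Each region is adjacent to intervals of only one parity, and is called {\em even} or {\em odd} accordingly. The {\em symmetry order} $\sigma$ of a site of weight $\beta$ is $\beta$ if the site is a zero, and is the number of rotations preserving the cyclic word if it is an oval.

Our main result describes all strata on $M$-curves.

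\begin{thm}\label{main}
Let $\tau$ be a type with $h=0$. Then $\HH(\tau)$ is non-empty if and only if $r\ge1$ and $s\ge1$. Suppose that this is the case.
\begin{enumerate}
\item If the number of heavy sites is not $1$, then $\HH(\tau)$ is connected.
\item If there is exactly one heavy site, of weight $\beta$ and symmetry order $\sigma$, then the components of $\HH(\tau)$ are in bijection with the planar chord diagrams with $\beta$ chords and $r$ even regions, up to shifting the numbering by multiples of $2\beta/\sigma$.
\end{enumerate}
\end{thm}

In particular, the number of components may be exponential in $g$, see Corollary \ref{catalan}. For $h>0$ the parity of the spin structure appears as well.

\begin{thm}\label{dividing}
Let $\tau$ be a type with $h\ge1$ in which all zeros are real and simple, and which has at least two heavy sites. If $r=s\le1$ and all weights are odd, then $\HH(\tau)$ has two connected components. Otherwise it is non-empty and connected.
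\end{thm}

We do not classify the remaining strata with $h\ge1$, and we do not consider non-dividing curves.

Both theorems are deduced from Theorem \ref{flips} (see Section \ref{s-flips}) on flips of plane maps. To pass to plane maps we shorten the arcs, using the argument of \cite{C} and \cite{KZ} for realizing a foliation by a differential. Strip decompositions and their flips are standard for meromorphic differentials, see \cite{BS} and \cite{HKK}. Our markings are similar to those of \cite{B2}.

Note that if $h=0$ and $\omega$ has no real zeros, then attaching half-infinite cylinders to $S$ gives a differential on the sphere with simple poles. Such differentials with one zero were described by trees in \cite{GT}, and the components of the spaces with fixed generic residues were studied in \cite{CGPT}. This case of Theorem \ref{main} is close to those results, although we do not use them.

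\section{Sites and sectors}
The local primitives of $\omega$ make $S$ a translation surface with horizontal boundary. It lies above the sources and the positive arcs, and below the sinks and the negative arcs. Conversely, the double of a compact translation surface with horizontal boundary is a dividing curve with a real differential. We shall construct paths in the strata by varying the flat pieces from which $S$ is glued.

A zero of order $a$ in the interior emits $2(a+1)$ horizontal separatrices. At a boundary zero of order $b$ the angle is $(b+1)\pi$, so it emits $b$ horizontal separatrices into the interior. Thus a site of weight $\beta$ always emits $2\beta$ separatrices. They divide its neighborhood into $2\beta$ {\em sectors}, which lie alternately below and above the site.

Each arc belongs to one sector, and each sector contains at most one arc. If a sector contains no arc, then a single vertical ray leaves the site through it. Otherwise there is a band of vertical rays, one from each point of the closed arc.

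Let us label the sectors of the $i$-th site counterclockwise by $\Z/2\beta_i$, giving even labels to the lower ones. Let $A_i\subset\Z/2\beta_i$ be the set of sectors containing arcs. The gaps between consecutive elements of $A_i$ are the orders of the zeros, and the parities of the elements determine the signs. So the cyclic word is equivalent to the set $A_i$ up to even shifts. For an interior zero $A_i=\emptyset$. In both cases the number of even shifts preserving $A_i$ is the symmetry order.

\begin{defn}
Fix $(\beta_i,A_i)$, $i=1,\dots,n$, representing $\tau$. A {\em marking} of a triple of type $\tau$ is a numbering of its sources, of its sinks and of its sites, together with a labelling of the sectors which gives these $(\beta_i,A_i)$.
\end{defn}

The marked triples form a finite orbifold covering $\widetilde\HH(\tau)\to\HH(\tau)$.

Until Section \ref{s-div} we assume that $h=0$. Then $H_1(S)$ is generated by the ovals, so $\Im\omega=du$ for a harmonic function $u:S\to\R$ constant on each oval. We call $u$ the {\em height}.

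\begin{lem}\label{extrema}
The local minima of $u$ are the sources, and its local maxima are the sinks. In particular, $r,s\ge1$.
\end{lem}
\begin{proof}
There are no extrema in the interior. An oval with zeros has both upper and lower sectors, so it is not extremal either.
\end{proof}

Here, and in the applications of the lemma, an oval is regarded as a single point.

\section{Transparent differentials and plane maps}
\begin{defn}
A triple is {\em transparent} if no vertical segment joins two sites, i.e. if all vertical rays leaving the sites end on sources and sinks.
\end{defn}

\begin{prop}\label{transparent}
Every component of $\widetilde\HH(\tau)$ contains a transparent triple.
\end{prop}
\begin{proof}
Since the levels of $u$ are compact, each horizontal separatrix is a segment between two zeros. These segments and the ovals cut $S$ into horizontal cylinders. The top of a cylinder is either a sink or a closed path made of segments and arcs. In the latter case it contains a segment, since an arc is always followed by a segment. The same holds for the bottom, with a source in place of a sink.

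Let $\ell$ be the length function on the set of segments and arcs. It is {\em balanced}: the top and the bottom of each cylinder not adjacent to a source or a sink have the same length. Any positive balanced function, together with any choice of twists in the cylinders, defines a marked triple of type $\tau$.

By a {\em chain} we mean an ascending sequence of cylinders from a source to a sink, together with a choice of a segment between each two consecutive ones. Starting from any segment we may go up, and also down, through cylinders and segments. The height changes strictly, so the process stops at a sink, respectively at a source. Thus there are finitely many chains, and each segment belongs to one of them.

Let $\ell_0$ be zero on the arcs, and let its value on a segment be the number of chains through it. This function is balanced. So is $\ell_t=t\ell+(1-t)\ell_0$, which is positive for $0<t\le1$. Hence the surfaces $S_t$ defined by $\ell_t$, $t>0$, with any twists, lie in the component of $S$. For $t=0$ we obtain a translation surface $S_0$ in which each site is a point.

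A vertical segment joining two sites of $S_0$ crosses a non-empty sequence of distinct cylinders. There are finitely many choices of this sequence and of the two end sectors. If all the other twists are fixed, each choice occurs for at most one value of the twist in the last cylinder. Thus for almost all twists there is no such vertical segment. For these twists each vertical ray from a site of $S_0$ reaches a source or a sink, crossing the segments only at interior points. For small $t>0$ the arcs are short, and the same holds for all rays from the sites of $S_t$.
\end{proof}

\begin{defn}
A {\em plane map} is a connected graph in the oriented sphere, considered up to isotopy, whose vertices are colored black and white so that each edge joins different colors. Multiple edges are allowed. A face with $2\beta$ corners has {\em weight} $\beta$. It is {\em heavy} if $\beta\ge2$, and a {\em bigon} otherwise.

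A map is {\em marked} if its black vertices, its white vertices and its faces are numbered, and the corners of the $i$-th face are labelled counterclockwise by $\Z/2\beta_i$, with even labels at the black vertices.
\end{defn}

If there are $r$ black and $s$ white vertices, then we call $(r,s;\beta_1,\dots,\beta_n)$ the {\em data} of the map. The Euler formula is \eqref{euler} with $h=0$.

\begin{lem}\label{exist}
Any positive integers $(r,s;\beta_1,\dots,\beta_n)$ satisfying \eqref{euler} with $h=0$ are the data of a plane map.
\end{lem}
\begin{proof}
Take an edge, attach $s-1$ leaves to its black end and $r-1$ leaves to its white end. This tree has one face, of weight $r+s-1$. It remains to note that a face of weight $\beta+\beta'-1$ can be divided by a new edge into faces of weights $\beta$ and $\beta'$.
\end{proof}

Let us cut a transparent marked triple along the vertical rays from the zeros. As $S$ is not an annulus, the pieces are rectangles. They are of two kinds. A {\em wing} is swept by the rays from an arc. A {\em strip} goes from a source to a sink and has exactly one zero on each vertical side.

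Contract the sources to black points and the sinks to white points, and fill the other ovals with disks. The vertical midlines of the strips form a graph in the resulting sphere. Each component of its complement is a disk containing one site, the wings of this site, and one half-strip for each of its separatrices. Thus we obtain a marked map. Its faces correspond to the sites, and its corners to the sectors.

\begin{prop}\label{cells}
Every marked map with the data of $\tau$ comes from a transparent triple. Transparent triples with the same marked map lie in the same component of $\widetilde\HH(\tau)$.
\end{prop}
\begin{proof}
The map and the sets $A_i$ determine how the rectangles are glued: there is a strip for each edge and a wing for each corner with a label in $A_i$. The remaining parameters are the widths of the rectangles and the heights of the sites, sources and sinks. The widths are arbitrary positive numbers. The only condition on the heights is that each site lies above the sources and below the sinks incident to its face. So the parameters form a non-empty convex set.
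\end{proof}

Let $e$ be an edge between two different faces $i$ and $j$. Removing $e$ we get a face with corners $v_0,v_1,\dots$, numbered counterclockwise so that the face $i$ consisted of $v_0,\dots,v_{2\beta_i-1}$.

\begin{defn}
The {\em flip} in $e$ replaces $e=v_0v_{2\beta_i-1}$ with $v_1v_{2\beta_i}$. The face $i$ loses the corner $v_0$ and gains $v_{2\beta_i}$. The face $j$ loses $v_{2\beta_i-1}$ and gains $v_1$. In each face the new corner inherits the label of the lost one. We write $M\sim M'$ if two marked maps are connected by flips and their inverses.
\end{defn}

\begin{prop}\label{realflip}
Transparent triples with equivalent marked maps lie in the same component of $\widetilde\HH(\tau)$.
\end{prop}
\begin{proof}
Suppose that the strip $e$ has the site $i$ on its left side and the site $j\neq i$ on its right side. By Proposition \ref{cells} we may place the sources at height $-1$, the sinks at height $1$, the site $j$ at height $1/2$, and all other sites at height $0$. We may also give a small width $\varepsilon$ to $e$ and to all wings, and the width $1$ to all other strips.

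Let $c$ be the component of $\{u=1/4\}$ crossing $e$. The rays from a sector meet $c$, if at all, in a point or an interval, which we call a shadow. Consecutive shadows are separated by a strip. Near $e$ we see on $c$, from left to right,
\[
f,\ I,\ e,\ J,\ f',
\]
where $I$ is the shadow of an upper sector of $i$, $J$ is the shadow of a lower sector of $j$, and $f,f'$ are strips. Let $e$ go from the source $x$ to the sink $y$. Then $f$ goes from some source $x'$ to $y$, and $f'$ goes from $x$ to some sink $y'$.

Cut $S$ along $c$ and slide the upper side to the left by $4\varepsilon$. This is a path in the stratum. At its end the shadows are disjoint again, so the triple is transparent. Only $I$ and $J$ have changed their order, and now we see $f,J,e',I,f'$. The new strip $e'$ goes down together with $f$ and up together with $f'$, so it joins $x'$ to $y'$. The rays through $I$ now end at $y'$, and those through $J$ end at $x'$.

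Thus one end of $e$ has moved along the side $f$ of the face $i$, and the other along the side $f'$ of the face $j$, with the sectors carried as in the definition. The direction of this move is the same for all edges. Hence these paths and their inverses realize all flips.
\end{proof}

\section{Flips of plane maps}\label{s-flips}
Fix the data $(r,s;\beta_1,\dots,\beta_n)$, and let $\Pi$ be the set of equivalence classes of marked maps. The group
\[
\Gamma=\mathfrak S_r\times\mathfrak S_s\times\prod_{i=1}^n\Z/\beta_i
\]
acts on the markings. The symmetric groups renumber the vertices, and the generator $\gamma_i$ of $\Z/\beta_i$ adds $2$ to the labels in the face $i$. This action commutes with flips, so $\Gamma$ acts on $\Pi$. Let $\chi:\Gamma\to\{\pm1\}$ be the character equal to the sign on both symmetric groups and such that $\chi(\gamma_i)=(-1)^{\beta_i-1}$.

\begin{thm}\label{flips}
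If at least two faces are heavy, then $\Gamma$ acts on $\Pi$ transitively, and $\ker\chi$ acts trivially.
\end{thm}

Under this hypothesis $r+s\ge4$, so $\Gamma$ contains a transposition. Thus the theorem implies that any two marked maps become equivalent after at most one transposition of vertices.

By {\em rotating} an edge we mean flipping it repeatedly. Let us extend the numbering of the corners $v_t$ periodically to $t\in\Z$. After $k$ flips the face $i$ consists of $v_k,\dots,v_{k+2\beta_i-1}$, and the face $j$ of $v_{k+2\beta_i-1},\dots,v_{k+2\beta_i+2\beta_j-2}$. In each of the two faces the label of $v_t$ is $t$ plus a constant independent of $k$. After $2(\beta_i+\beta_j-1)$ flips we return to the initial map. Therefore
\begin{equation}\label{turn}
M\sim\gamma_i^{\beta_j-1}\gamma_j^{\beta_i-1}M.
\end{equation}

If $n\ge2$ and $\beta_n=1$, then the last face of $M$ is bounded by two parallel edges. Denote by $\bar M$ the marked map obtained by merging them.

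\begin{lem}\label{bigon}
If $\bar M_1\sim\bar M_2$, then $M_1\sim M_2$.
\end{lem}
\begin{proof}
A bigon has only one labelling, so $M$ is determined by $\bar M$ and the edge to be doubled. A flip in a side of the bigon moves it to the next side of the adjacent face of $\bar M$, and does not change the marked map $\bar M$. As $\bar M$ is connected, the bigon can be moved in this way to any edge. To perform a flip of $\bar M$ in an edge $e$, we move the bigon to another edge and then flip $e$ in $M$.
\end{proof}

Next, fix a face $i$ and a color. For a marked map $M$ let $M^+$ be obtained by attaching a new leaf of this color at the corner of the face $i$ labelled $0$ or $1$, whichever has the opposite color. We give the leaf the last number, and label the enlarged face so that the corner at the leaf gets $0$ or $1$.

\begin{lem}\label{leaf}
If $M_1\sim M_2$, then $M_1^+\sim M_2^+$.
\end{lem}
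\begin{proof}
We may assume that $M_2$ is the flip of $M_1$ in $e$. The same flip takes $M_1^+$ to $M_2^+$, unless $e$ is a side of the face $i$ and the leaf $w$ is attached at the corner $v_0$ which this face loses.

In that case the flip of $M_1^+$ replaces $e$ with $wv_{2\beta_i}$. Now the edge $v_0w$ lies between the faces $i$ and $j$, and its flip replaces it with $v_1v_{2\beta_i}$. Then $w$ is again a leaf in the face $i$, attached at $v_{2\beta_i}$. The corner at $w$ has kept its label. In the face $j$ the label of $v_{2\beta_i-1}$ has passed to $w$ and then to $v_1$. The result is $M_2^+$.
\end{proof}

\begin{lem}\label{makeleaf}
If all faces are heavy, then every map is equivalent to a map with a leaf in any prescribed face.
\end{lem}
\begin{proof}
Choose a spanning tree $T$ and a leaf $w$ of $T$. The complement of $T$ is a polygon with a single corner at $w$, and the other edges are its diagonals. As there are no bigons, a diagonal and its flip have no common corner. Thus flipping the diagonals at $w$ one by one we make $w$ a leaf of the map.

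Suppose that $w$ lies in the face $j$, and that an edge $e$ separates it from another face $i$. Since the face $i$ has at least four corners, we can rotate $e$ until $w$ is a corner of the face $i$ and is not an end of the rotated edge. Repeating this we bring the leaf to any face.
\end{proof}

\begin{lem}\label{base}
Theorem \ref{flips} holds for $n=2$, $\beta_1=\beta_2=2$.
\end{lem}
\begin{proof}
Removing an edge between the faces we get a tree with three edges. It is a path if $r=s=2$, and a star otherwise. Rotation gives all positions of the removed edge, with both numberings of the faces. So $\Gamma$ is transitive. By \eqref{turn} the element $\gamma_1\gamma_2$ acts trivially.

Let $M$ be obtained by adding the edge $v_0v_3$, where $v_0$ is a leaf of the tree. The underlying map has a half-turn symmetry which fixes the vertex $v_0$ and exchanges the faces. It takes the corners $v_0,v_1,v_2,v_3$ of the first face to the corners $v_6,v_3,v_4,v_5$ of the second one, i.e. it adds $2$ to the index modulo $4$. On the vertices it acts by a transposition $\theta$.

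Let $v_t$ have the labels $t+p$ and $t+q$ in the first and the second face. After three flips the first face consists of $v_3,\dots,v_6$ with the labels $t+p$, and the second one of $v_0,\dots,v_3$ with the labels $t+2+q$. Applying the half-turn we get $M\sim\gamma_1\theta M$.

For the path the two choices of the leaf give both transpositions in $\Gamma$. Here $\Gamma$ is abelian, so an element fixing one class fixes all of them. The three elements we have found generate $\ker\chi$. For the star two flips give $M\sim\rho\gamma_1\gamma_2M$, where $\rho$ is a $3$-cycle. Thus the class of $M$ is fixed by $\rho$, $\gamma_1\theta$ and $\gamma_1\gamma_2$, which generate $\ker\chi$. This subgroup is normal, so it fixes all classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flips}]
We use induction on the number of edges. By Lemma \ref{bigon} we may assume that $\beta_1\ge\dots\ge\beta_n\ge2$. Call the face $i$ {\em reducible} if $n\ge3$ or $\beta_i\ge3$. Removing a leaf from a reducible face gives a map to which the induction hypothesis applies. By Lemma \ref{base} we may assume that the first face is reducible. Then $r+s\ge5$.

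{\bf Step 1:} {\it $\Gamma$ is transitive.}
For a reducible face $i$ let $B_i$ and $W_i$ be the sets of classes containing a map with a black, respectively a white, leaf in this face. Up to the action of $\Gamma$, two maps with leaves of the same color in the face $i$ have the form $M_1^+$ and $M_2^+$. By induction $M_1\sim M_2$ after at most one transposition. By Lemma \ref{leaf}, each of $B_i$, $W_i$ is therefore empty or a single orbit.

By Lemma \ref{makeleaf} we have $\Pi=B_1\cup W_1$. Suppose that both sets are non-empty, so that $r,s\ge2$. If $\beta_1\ge3$, then attaching two leaves to a map from Lemma \ref{exist} we get a map with leaves of both colors in the first face. Hence $B_1=W_1$. If $\beta_1=2$, then $n\ge3$ and all faces are reducible. In the same way $B_i=W_j$ for all $i\ne j$, and so $B_1=W_2=B_3=W_1$.

{\bf Step 2:} {\it $\ker\chi$ fixes a class.}
This is sufficient, since $\ker\chi$ is normal. For a reducible face $i$ and a vertex number $w$, let $K(i,w)$ consist of the elements of $\ker\chi$ which fix $w$ and have trivial component in $\Z/\beta_i$. By induction and Lemma \ref{leaf}, this group fixes the class of any map in which $w$ is a leaf in the face $i$. The labelling of this face plays no role, as $\gamma_i$ is central.

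Put $j=2$ if the second face is reducible, and $j=1$ otherwise. In the latter case $n=2$, $\beta_1\ge3$ and $\beta_2=2$. By Lemma \ref{exist} there is a map with a leaf $w$ in the face $1$ and another leaf $w'$ in the face $j$. We take the leaves of different colors if $r,s\ge2$. Otherwise one of the colors has at least four vertices, and we take both leaves of this color. The stabilizer $K$ of the class of this map contains $K(1,w)$ and $K(j,w')$.

These two groups generate all even permutations in $\mathfrak S_r\times\mathfrak S_s$. Indeed, for leaves of different colors they contain both alternating groups. Since $r+s\ge5$, one of them also contains a product of a black and a white transposition. For leaves of the same color we use that an alternating group of degree at least $4$ is generated by the stabilizers of two points.

Each of $w,w'$ is fixed by some transposition. Hence, for each $l$ different from $1$ or different from $j$, the group $K$ contains $\gamma_l\theta^{\beta_l-1}$ for a transposition $\theta$. If $j=2$, this covers all $l$, and $K\supset\ker\chi$. If $j=1$, it covers $l=2$. In addition $\gamma_1\gamma_2^{\beta_1-1}\in K$ by \eqref{turn}, and again $K\supset\ker\chi$.
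\end{proof}

\section{Chord diagrams and proof of Theorem \ref{main}}
Suppose that there is exactly one heavy site, of weight $\beta$, and that it has height $0$. By \eqref{euler} we have $r+s=\beta+1$. Contract each oval to a point. Every other site emits exactly two separatrices. So the component of $\{u=0\}$ containing the heavy site becomes a bouquet of $\beta$ loops in the sphere. The loops join the separatrices of the heavy site in pairs. Thus a marked triple defines a planar chord diagram, whose intervals are the sectors.

\begin{lem}\label{invariant}
This diagram has $r$ even regions, and it is locally constant on $\widetilde\HH(\tau)$.
\end{lem}
\begin{proof}
The bouquet has $\beta+1$ complementary regions, and $u$ vanishes on their boundaries. By Lemma \ref{extrema} a region contains a source if $u$ is somewhere negative on it, and a sink if $u$ is somewhere positive. As $r+s=\beta+1$, each region contains exactly one source or sink. So $u$ does not change sign in a region, and by Lemma \ref{extrema} it does not vanish there. The even regions are those containing the sources.

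Two sectors in the same region can therefore be joined by a path on which $u\ne0$. Such a path persists under small deformations. Hence the partition of the sectors into regions can only become coarser for nearby triples. It always has $\beta+1$ parts, so it does not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The criterion of non-emptiness follows from Lemmas \ref{extrema}, \ref{exist} and Proposition \ref{cells}. By Propositions \ref{transparent}, \ref{cells} and \ref{realflip} we have a surjection
\begin{equation}\label{onto}
\Pi\to\pi_0\big(\widetilde\HH(\tau)\big).
\end{equation}
Renumbering the sources and the sinks does not change the point of $\HH(\tau)$. So Theorem \ref{flips} implies that $\HH(\tau)$ is connected if there are at least two heavy sites. If there are none, then merging the bigons reduces any map to a single edge, and $\Pi$ has one element by Lemma \ref{bigon}.

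Suppose that there is one heavy site. Merging the bigons in the map of a transparent triple we get a tree with labelled corners. A vertical ray from a sector of the heavy site ends at the source or the sink lying in the region of this sector. Thus the tree is dual to the chord diagram.

Every planar diagram with $r$ even regions occurs, since we may add bigons to its dual tree and apply Proposition \ref{cells}. By Lemma \ref{bigon}, two maps with the same diagram are equivalent up to renumbering of the vertices. Finally, the changes of marking act on the diagram by the shifts by multiples of $2\beta/\sigma$. Together with Lemma \ref{invariant} this gives the required bijection.
\end{proof}

\begin{cor}\label{catalan}
The space of triples $(X,S,p)$, where $X$ is an $M$-curve of genus $g$, $p\in\R X$, and $(2g-2)p$ is a canonical divisor, has $\frac1g\binom{2g-2}{g-1}$ connected components.
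\end{cor}
\begin{proof}
Choose $\omega$ with this divisor so that the only arc is positive. It is unique up to a positive factor. There is a single site, with $\beta=g-1$ and $\sigma=1$. Summing over $r$ we count all planar diagrams with $g-1$ chords.
\end{proof}

\begin{cor}
Let $g\ge4$. Consider canonical $M$-curves in $\mathbb P^{g-1}$ together with a real hyperplane meeting one oval at $2g-2$ distinct points. Up to rigid isotopy and real projective transformations, such pairs are classified by the trees with $g-1$ edges in the sphere, up to homeomorphisms of the sphere.
\end{cor}
\begin{proof}
Here $\sigma=\beta=g-1$. The corresponding strata are open in the space of all real differentials. The hyperelliptic curves have codimension at least $g-2\ge2$ in them, so their removal does not change the components. It remains to forget the sign of $\omega$ and the choice of $S$. Changing the sign exchanges the colors of the tree. Changing the half exchanges the colors and reverses the orientation.
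\end{proof}

\section{Dividing curves and proof of Theorem \ref{dividing}}\label{s-div}
Let $\tau$ be as in Theorem \ref{dividing}. Denote by $\tau_0$ the type with a half of genus $0$, the same sites, $r+h$ sources and $s+h$ sinks. Since the zeros are real and simple, every sector contains an arc. In particular, the whole group $\Gamma$ acts on $\widetilde\HH(\tau_0)$, and \eqref{onto} is equivariant.

Call a marked triple of type $\tau_0$ {\em matched} if the $k$-th source and the $k$-th sink have equal lengths for $k=1,\dots,h$. Gluing these pairs by translations gives a triple of type $\tau$. Its component does not depend on the twists.

\begin{lem}\label{glue}
Gluing induces a surjection $\pi_0(\widetilde\HH(\tau_0))\to\pi_0(\HH(\tau))$.
\end{lem}
\begin{proof}
The cylinder adjacent to a source or a sink has an arc on its opposite side. Choose a vertical segment joining the oval to an interior point of this arc. Inserting a rectangle along the segment we can lengthen the oval by any amount, keeping the type and the lengths of the other sources and sinks. Lengthening the shorter oval in each pair we deform any triple to a matched one.

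The chosen segments persist under small deformations. Thus a path between two matched triples can be divided into finitely many intervals, on each of which this correction is continuous. At a common end of two intervals we interpolate linearly between the two sets of inserted widths. We obtain a path of matched triples with the same ends. So the map is well defined.

To prove surjectivity, start with a triple of type $\tau$. Add to $\Im\omega$ a small closed form supported away from the boundary and the zeros, so that the periods of $\Im\omega$ along closed curves in $S$ become rational and not all zero. This is a small deformation in the stratum. Now $\Im\omega$ is the differential of a map from $S$ to a circle, which is constant on each oval and not homotopic to a constant. A generic fiber is non-zero in $H_1(S,\partial S)$, so it contains a non-separating closed horizontal curve.

Cutting along this curve lowers the genus by one and creates a source and a sink of equal lengths. We repeat the procedure $h$ times. Only imaginary parts are changed, so the lengths stay equal, and all the deformations can be glued back.
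\end{proof}

Suppose now that $r=s\le1$ and that all weights are odd. Let $\hat S$ be the closed surface obtained from $S$ by contracting the sites and, if $r=1$, by gluing the source to the sink. The vertical direction field on $\hat S$ is singular only at the sites, where it has the even indices $1-\beta_i$.

For a simple closed curve $c$ avoiding the sites, let $\ind(c)$ be the number of turns of its tangent relative to this field. Then $q(c)=\ind(c)+1$ defines a quadratic form on $H_1(\hat S;\Z/2)$, see \cite{J} and \cite{KZ}. Its Arf invariant is locally constant on $\HH(\tau)$.

\begin{lem}\label{arf}
The Arf invariant takes both values on $\HH(\tau)$.
\end{lem}
\begin{proof}
By \eqref{euler} we have $r+h\ge3$. Take a transparent triple of type $\tau_0$ whose map is built as in Lemma \ref{exist}. Choose the widths of the wings so that all sources and sinks have the same length. Any pairing of the sources with the sinks then gives a surface $\hat S$ coming from $\HH(\tau)$.

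A symplectic basis is formed by the glued ovals $a_k$ and by curves $b_k$ obtained from disjoint paths joining the paired ovals. Since $a_k$ is horizontal, $q(a_k)=1$. So the Arf invariant is $\sum(\ind(b_k)+1)$.

The spanning tree in Lemma \ref{exist} has four consecutive corners at distinct vertices $x,y,x',y'$, where $x,x'$ are black. Join $x$ to $y'$ by a path $\delta$ which avoids the sites, is vertical at its ends, and bounds together with the edges $xy$, $yx'$, $x'y'$ a quadrilateral $Q$ containing no other vertices. The corners of $Q$ are alternately sources and sinks, and three of its sides are vertical. By the Poincar\'e--Hopf formula the total index inside $Q$ is $-1\pm\ind(\delta)$. This number is even, so $\ind(\delta)$ is odd.

Pair the remaining ovals in any way, using paths outside $Q$. We can complete the pairing by $(x,y),(x',y')$, using two edges, or by $(x',y),(x,y')$, using an edge and $\delta$. The edges have index $0$. Hence the two Arf invariants differ.
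\end{proof}

\begin{proof}[Proof of Theorem \ref{dividing}]
The space $\widetilde\HH(\tau_0)$ is non-empty by Theorem \ref{main}. By Theorem \ref{flips} and \eqref{onto} it has at most two components. If there are two, they are exchanged by any element of $\Gamma$ with $\chi=-1$.

The surjection of Lemma \ref{glue} is invariant under all $\gamma_i$, and under the permutations of the sources and of the sinks which are not glued. Thus $\HH(\tau)$ is connected if some $\beta_i$ is even or if $\max(r,s)\ge2$. In the remaining case $r+s$ is even by \eqref{euler}, so $r=s\le1$. Then there are exactly two components by Lemma \ref{arf}.
\end{proof}

\begin{thebibliography}{10}
\bibitem{B1} C.~Boissy. Connected components of the strata of the moduli space of meromorphic differentials. {\em Comment. Math. Helv.} 90 (2015).

\bibitem{B2} C.~Boissy. Moduli space of meromorphic differentials with marked horizontal separatrices. {\em Algebr. Geom. Topol.} 20 (2020).

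\bibitem{BS} T.~Bridgeland and I.~Smith. Quadratic differentials as stability conditions. {\em Publ. Math. IH\'ES} 121 (2015).

\bibitem{C} E.~Calabi. An intrinsic characterization of harmonic one-forms. In {\em Global Analysis (Papers in Honor of K.~Kodaira)}, Univ. Tokyo Press, 1969.

\bibitem{CGPT} D.~Chen, Q.~Gendron, M.~Prado and G.~Tahar. Isoresidual curves. Preprint, 2024.

\bibitem{GT} Q.~Gendron and G.~Tahar. Isoresidual fibration and resonance arrangements. {\em Lett. Math. Phys.} 112 (2022).

\bibitem{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich. Flat surfaces and stability structures. {\em Publ. Math. IH\'ES} 126 (2017).

\bibitem{J} D.~Johnson. Spin structures and quadratic forms on surfaces. {\em J. London Math. Soc. (2)} 22 (1980).

\bibitem{KZ} M.~Kontsevich and A.~Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. {\em Invent. Math.} 153 (2003).

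\bibitem{N} S.~M.~Natanzon. {\em Moduli of Riemann surfaces, real algebraic curves, and their superanalogs}. Transl. Math. Monogr. 225, Amer. Math. Soc., 2004.
\end{thebibliography}

\end{document}
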